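\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\KK}{\mathbb K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\bd}{\mathbf d}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\divi}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
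\numberwithin{equation}{section}

\begin{document}

\title{Mori theory of complete collineations among several spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which of Lafforgue's compactifications of $PGL(h)^n/PGL(h)$ have finitely generated Cox ring. For three factors we prove that these varieties, and their analogues for singular collineations, are log Fano although their complexity is unbounded, and we compute their nef cones.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study the birational geometry of the varieties parametrizing degenerations of a compatible system of collineations among $n$ projective spaces. For $n=2$ these are the classical spaces of complete collineations \cite{Va84}.

Complete collineations are wonderful varieties \cite{DP83}. They are therefore spherical, and by the work of M. Brion \cite{Br93} they are \textit{Mori dream spaces} in the sense of \cite{HK00}: their Cox ring is finitely generated. Their Mori theory is worked out in \cite{Ma20}. A. Casarotti, E. Corniani and A. Massarenti \cite{CCM21} extended it to collineations of any rank $h$, and identified the rank two spaces with Kontsevich spaces of conics in a product of two projective spaces. These descriptions rest on the existence of a dense orbit of a Borel subgroup.

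Let $V=V_1\oplus\dots\oplus V_n$, set $\bd=(d_1,\dots,d_n)$ with $d_i=\dim V_i\geq 1$, and fix $0<h<\dim V$. The torus $T=(\C^*)^n/\C^*$ acts on the Grassmannian $\Gr(h,V)$ by rescaling the summands. We denote by $\cC(h,\bd)$ the normalization of the Chow quotient of $\Gr(h,V)$ by $T$, and we set
$$\cL(h,n)=\cC(h,(h,\dots,h)).$$
By \cite{Th99} $\cL(h,2)$ is the space of complete collineations of $\P^{h-1}$. In general $\cL(h,n)$ is the normalized main component of the compactification of $PGL(h)^n/PGL(h)$ introduced by L. Lafforgue \cite{La99}, \cite{La03} in connection with Drinfeld shtukas, and studied by G. Faltings \cite{Fa01} in connection with local models of Shimura varieties. Lafforgue proved that it has toroidal singularities if $n\leq 3$ or $h=2$. Further results on the structure of these quotients can be found in \cite{GW19} and \cite{FZ23}.

Already $\cL(h,3)$ is far from spherical: a general Borel orbit has codimension $\binom{h-1}{2}$. Our first result says that for three spaces the Mori theory of complete collineations nevertheless survives. Let $\Pi$ be the set of the $p\in\Z^n$ with $0\leq p_i\leq d_i$ and $\sum p_i=h$, and let $\Pi'\subseteq\Pi$ consist of the $p$ such that $0<p_i<d_i$ for some $i$. The following statement collects Theorem \ref{logfano} and Propositions \ref{pic}, \ref{can}, \ref{nef}.

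\begin{thm}\label{A}
For all $h$ and all $\bd=(d_1,d_2,d_3)$ the variety $\cC(h,\bd)$ is log Fano, and it has a smooth log Fano equivariant resolution. In particular, its Cox ring is finitely generated.

The group $\Pic(\cC(h,\bd))$ has a basis of prime divisors $D_p$, with $p\in\Pi'$, which generate the nef cone. If $E$ is the boundary divisor then
$$-(K_{\cC(h,\bd)}+E)\sim\sum_{p\in\Pi'}c_pD_p,$$
where $c_p=0$ if $p$ is in the interior of the polygon $\conv(\Pi)$, and $c_p$ is an explicit positive integer otherwise.
\end{thm}

Our main result is that, with four exceptions, finite generation stops here.

\begin{thm}\label{B}
Let $h,n\geq 2$. The Cox ring of $\cL(h,n)$ is finitely generated if and only if either $n\leq 3$ or
$$(h,n)\in\{(2,4),(2,5),(2,6),(3,4)\}.$$
\end{thm}

Hence, in all the other cases no projective resolution of $\cL(h,n)$ is a Mori dream space. This is not detected by the effective cone, which is simplicial for all $h$ and $n$ by Proposition \ref{eff}.

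Theorem \ref{B} is a counterpart, for Lafforgue's spaces, of the results on $\overline{M}_{0,n}$ that began with \cite{CT15}. For $h\geq 3$ our proof is independent of them. For $h=2$ and $n\geq 4$ we show that the Cox ring of $\cL(2,n)$ is finitely generated if and only if that of $\overline{M}_{0,n}$ is. The latter holds for $n\leq 6$ \cite{Ca09} and fails for $n\geq 10$ \cite{HKL18}. The three cases $h=2$, $n=7,8,9$ rely on the recent preprint of L. Braun \cite{Bra26}, by which $\overline{M}_{0,7}$ is not a Mori dream space. We do not determine whether the four exceptional varieties are log Fano.

As an application of the three-factor case, in Proposition \ref{kont} we identify $\cC(2,(d_1,d_2,d_3))$ with the Kontsevich space of curves of degree $(1,1,1)$ in a product of three projective spaces, and we deduce that this space is Fano.

\subsection*{Organization of the paper}
The base field is $\C$. In Section \ref{sec2} we describe an affine chart of a natural projective model of $\cC(h,\bd)$. In Section \ref{sec3} we use it to prove Theorem \ref{A}. In Section \ref{sec4} we reduce the finite generation problem to one on configurations of flags, and we prove Theorem \ref{B}. Section \ref{sec5} contains the application to Kontsevich spaces.

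\section{Complete collineations among $n$ spaces}\label{sec2}

Fix coordinates $x^i_1,\dots,x^i_{d_i}$ on $V_i$. Restricting them to $\Lambda\in\Gr(h,V)$ we view them as vectors in $\Lambda^*\cong\C^h$, and the Pl\"ucker coordinates are the determinants of $h$ of these vectors. For $p\in\Pi$ let $W_p$ be the span of the Pl\"ucker coordinates involving $p_i$ vectors from the $i$-th summand for all $i$, and set
$$A_p=\det(x^1_1,\dots,x^1_{p_1},\ \dots,\ x^n_1,\dots,x^n_{p_n})\in W_p.$$
Let $G=\prod_i SL(V_i)$, let $B\subset G$ be the Borel subgroup preserving all the subspaces $\langle x^i_1,\dots,x^i_a\rangle$, and let $U$ be its unipotent radical. Then $W_p$ is an irreducible $G$-module with highest weight vector $A_p$. It is generated from $A_p$ by the derivations $\partial^i_a\in\operatorname{Lie}(G)$, where $\partial^i_a$ sends $x^i_a$ to $x^i_{a+1}$ and kills the other coordinates. We write $e_1,\dots,e_n$ for the standard basis of $\Z^n$.

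\begin{Definition}
We denote by $\cM$ the closure of the image of the $T$-invariant rational map $\Gr(h,V)\dashrightarrow\prod_{p\in\Pi}\P(W_p^*)$, and by $\cM_0\subseteq\cM$ the affine open subset where no $A_p$ vanishes.
\end{Definition}

Since the $W_p$ are irreducible, $\cM$ has a unique closed $G$-orbit and every $G$-orbit meets $\cM_0$. The next lemma compares $\cM$ with the Chow quotient. It is implicit in Lafforgue's construction \cite{La03}. Recall from \cite{KSZ91} that the normalized Chow quotient by $T$ of the projective space $\P(\C^{\Pi})$ is the toric variety $\mathcal{T}_\Pi$ of the secondary fan of $\Pi$. The cones of this fan are the domains of linearity of the map sending a function $\Pi\to\R$ to its lower convex envelope.

\begin{Lemma}\label{chow}
\begin{itemize}
\item[(i)] The rational map $\cC(h,\bd)\dashrightarrow\cM$ is a morphism.
\item[(ii)] Let $X$ be a normal variety birational to $\cC(h,\bd)$. If the map $X\dashrightarrow\cM_0$ and the map $X\dashrightarrow\mathcal{T}_\Pi$ induced by $(A_p)_{p\in\Pi}$ are morphisms, then so is $X\dashrightarrow\cC(h,\bd)$.
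\end{itemize}
\end{Lemma}
\begin{proof}
Let $(Z,([\omega_p])_p)$ be a point in the closure of the graph of the map from the Chow quotient to $\cM$. By specialization, the cycle $Z$ lies in the linear span of the $\omega_p$, and its image via the moment map is $\conv(\Pi)$. Given $p\in\Pi$, take $\Lambda\in Z$ with moment $p$. Then $\sum_{i\in I}p_i\leq\rank(\Lambda\to\bigoplus_{i\in I}V_i)$ for all $I$. By Rado's theorem on independent transversals \cite{Ra42} some element of $W_p$ does not vanish at $\Lambda$. So $Z$ determines $[\omega_p]$. The closure of the graph thus maps bijectively to the Chow quotient, and (i) follows.

Over $\cM_0$ normalize $\omega_p$ by $A_p(\omega_p)=1$. We get a family of $T$-equivariant linear embeddings $\P(\C^\Pi)\to\P(\bigwedge^hV)$, and the embedding attached to a general $\Lambda$ sends $(A_p(\Lambda))_p$ to $\Lambda$. Pushing cycles forward gives a morphism from $\cM_0\times\mathcal{T}_\Pi$ to the Chow variety of $\P(\bigwedge^hV)$. This yields (ii).
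\end{proof}

\subsection{The chart $\cM_0$}
Fix $i$. The values of $p_i$ on $\Pi$ form an interval. For each $a$ in this interval choose $p(a)\in\Pi$ with $i$-th coordinate $a$, in such a way that $p(a+1)-p(a)$ is of the form $e_i-e_j$. If $A_p(\Lambda)\neq 0$, the subspace of $\Lambda$ defined by $x^j_b=0$ for $j\neq i$ and $b\leq p_j$ projects onto a subspace of $V_i$ of dimension $p_i$, whose Pl\"ucker coordinates belong to $W_p$. For $p=p(a)$ these subspaces form a flag. We get a morphism from $\cM_0$ to the open $B$-orbit $\A_i$ of a partial flag variety $\Fl_i$ of $V_i$. As a rational map to $\Fl_i$ it is $SL(V_i)$-equivariant, and it is invariant under the other factors of $B$.

Set $\A=\prod_i\A_i$. The unipotent radical $U'\subseteq U$ of a parabolic subgroup acts simply transitively on $\A$. Hence $\cM_0\cong\A\times S$, where $S=\Spec\C[\cM_0]^{U'}$.

For $q\in\Z^n$ and indices $j,l\neq i$ we set
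\begin{equation}\label{rhomb}
t^{i,jl}_q=\frac{A_{q+2e_i}\,A_{q+e_j+e_l}}{A_{q+e_i+e_j}\,A_{q+e_i+e_l}}
\end{equation}
whenever the four points involved are in $\Pi$. If $j\neq l$ we call (\ref{rhomb}) a \textit{rhombus}. For $n=3$ the $A_p$ are the coordinates of V. Fock and A. Goncharov \cite{FG06}, and the rhombi are the terms of the potential in \cite{GS15}.

\begin{Proposition}\label{chart}
The algebra $\C[S]$ is generated by the functions (\ref{rhomb}).
\end{Proposition}
\begin{proof}
For $0<p_i<d_i$ set $u^i_p=\partial^i_{p_i}A_p/A_p\in\C[\cM_0]$. Let $p=q+e_i+e_j$ and $p'=q+e_i+e_l$, with $j\neq l$. The three-term Pl\"ucker relations give
\begin{equation}\label{plu}
u^i_p-u^i_{p'}=\pm t^{i,jl}_q,\qquad \partial^j_{p_j}u^i_p=\pm t^{i,jj}_q.
\end{equation}
So the functions (\ref{rhomb}) are regular on $\cM_0$, and they are $U$-invariant. It is enough to prove that the algebra $R$ that they generate over $\C[\A]$ contains $W_p/A_p$ for all $p$. By the chain rule this follows once $\eta\log A_p\in R$ for every non-empty word $\eta$ in the $\partial^i_a$.

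We argue by induction on the length of $\eta$. By the induction hypothesis and the chain rule, $\eta' t\in R$ for every shorter word $\eta'$ and every $t$ as in (\ref{rhomb}). Derivations belonging to different summands commute, and $\partial^i_aA_p=0$ for $a\neq p_i$. So, if $\eta$ involves two summands and $\eta\log A_p\neq 0$, then $\eta=\eta'\partial^j_{p_j}\partial^i_{p_i}$, and we conclude by the second identity in (\ref{plu}).

If $\eta$ involves only the $i$-th summand we may assume that $\eta=\eta'\partial^i_a$ with $a=p_i$. We can join $p$ to $p(a)$ inside $\Pi$ by steps $e_j-e_l$ with $j,l\neq i$. By (\ref{plu}), $u^i_p-u^i_{p(a)}$ is a linear combination of rhombi. Finally, $u^i_{p(a)}$ lies in $\C[\A_i]$, which is stable under $\operatorname{Lie}(SL(V_i))$. Hence $\eta'u^i_p\in R$.
\end{proof}

A rhombus has weight minus a simple root of $G$, and $t_q^{i,jj}$ has weight minus a sum of two simple roots. So the maximal torus of $G$ contracts $S$ to a point $0$. The closed orbit of $\cM$ is $\prod_i\Fl_i$, and it meets $\cM_0$ in $\A\times\{0\}$.

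\subsection{Three spaces}
Let $n=3$. The lines $p_i\in\Z$ cut the polygon $\conv(\Pi)$ into unimodular triangles, and the rhombi correspond to the interior edges of this triangulation. Let
$$M=\Big\{m\in\Z^\Pi\ \Big|\ \sum_p m_p\,p=0\Big\},\qquad A^m=\prod_pA_p^{m_p}.$$
The space dual to $M_\R$ is that of the functions $\Pi\to\R$ modulo the affine ones. Let $\sigma$ be the cone of the functions whose piecewise linear extension is convex. It is the full-dimensional cone of the secondary fan attached to our triangulation. Up to sign, it is the cone of \textit{hives} of \cite{KT99}. The exponents of the rhombi generate the dual cone $\sigma^\vee$. They also generate the lattice $M$, since they express all the points of $\Pi$ in terms of the vertices of one triangle. Set $S_\sigma=\Spec\C[\sigma^\vee\cap M]$.

The toroidality in the next statement is due to Lafforgue \cite{La03}. We will need the explicit chart.

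\begin{Proposition}\label{three}
Let $n=3$. Then $\cC=\cC(h,\bd)$ is the normalization of $\cM$, and it is covered by the $G$-translates of the inverse image $\cC_0\cong\A\times S_\sigma$ of $\cM_0$. The divisors $E_v\subset\cC$ corresponding to the primitive generators $v$ of the rays of $\sigma$ are $G$-stable. The complement of $E=\sum_vE_v$ is $\Gr^\circ/T$, where $\Gr^\circ$ is the locus where no $W_p$ vanishes identically.
\end{Proposition}
\begin{proof}
The $A_p$ are algebraically independent. Indeed, let $f_1,\dots,f_h$ be a basis of $\C^h$, and for indices at most $h$ take $x^1_a=\lambda_af_a$, $x^2_b=\mu_bf_{h+1-b}$, $x^3_c=\sum_j z_{c,j}f_j$. The $A_{(a,b,0)}$ are independent monomials in the $\lambda_a,\mu_b$. If we order the other points lexicographically by $(c,a)$, then $A_{(a,b,c)}$ involves $z_{c,a+c}$ while the previous minors do not.

By Proposition \ref{chart} the open subset of the affine cone over $\Gr(h,V)$ where no $A_p$ vanishes is then $\A\times(\C^*)^\Pi$. Its quotient by $(\C^*)^3$ is $\A\times\Spec\C[M]$. Thus $\cC\to\cM$ is birational. The exponents of all the functions (\ref{rhomb}) lie in $\sigma^\vee$, so the normalization of $\cM_0$ is $\A\times S_\sigma$. Since $S_\sigma$ is an open subset of $\mathcal{T}_\Pi$, Lemma \ref{chow} and $G$-equivariance give the first claim.

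For $\xi\in\operatorname{Lie}(G)$ the function $\xi A^m/A^m=\sum_p m_p\,\xi A_p/A_p$ is regular on $\cC_0$. So monomial ideals are stable under $\operatorname{Lie}(G)$, and the $E_v$ are $G$-stable. Finally, both $\cC\setminus E$ and $\Gr^\circ/T$ are the union of the translates of $\A\times\Spec\C[M]$.
\end{proof}

\section{Divisors on $\cC(h,\bd)$}\label{sec3}

Except in Proposition \ref{eff}, in this section $n=3$ and $\cC=\cC(h,\bd)$. Let $D_p$ be the pull-back to $\cC$ of the hyperplane $\{A_p=0\}\subset\P(W_p^*)$. Note that $\dim W_p>1$ if and only if $p\in\Pi'$, and that $D_p=0$ for $p\notin\Pi'$. For $m\in M$ we have
\begin{equation}\label{rel}
\divi(A^m)=\sum_pm_pD_p+\sum_v\langle m,v\rangle E_v.
\end{equation}

\begin{Proposition}\label{pic}
The $D_p$, for $p\in\Pi'$, are distinct prime divisors and form a basis of $\Pic(\cC)$. They are base point free, and any combination of all of them with positive coefficients is ample.
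\end{Proposition}
\begin{proof}
No $E_v$ is contained in $D_p$. On $\Gr^\circ/T$ the divisor $D_p$ is the image of the Schubert divisor $\{A_p=0\}$. This is prime, and it meets $\Gr^\circ$ because it is not $G$-stable. The complement $\cC_0$ of the $D_p$ has trivial Picard group, and only constant units since $\sigma$ is full-dimensional. This gives the basis. The last claim holds because $\cC\to\prod_p\P(W_p^*)$ is finite.
\end{proof}

\begin{Proposition}\label{can}
We have $-(K_\cC+E)\sim\sum_{p\in\Pi'}c_pD_p$, where
$$c_p=\begin{cases}
0&\text{if $p$ is in the interior of $\conv(\Pi)$};\\
d_i-h+1&\text{if $p=he_i$};\\
p_i+1&\text{if $p_j=d_j$ for both $j\neq i$};\\
1&\text{otherwise}.
\end{cases}$$
\end{Proposition}
\begin{proof}
The punctured cone over $\Gr(h,V)$ carries a nowhere vanishing $SL(V)$-invariant volume form $\omega$. On $\A\times(\C^*)^\Pi$ consider $\Omega=\omega_\A\wedge\bigwedge_p dA_p/A_p$, where $\omega_\A$ is a nowhere vanishing volume form on $\A$. The ratio of these forms is a unit, so up to a constant $\omega=\prod_pA_p^{c_p}\,\Omega$ for some integers $c_p$. Contracting $\Omega$ with the vector fields of the $(\C^*)^3$-action we get a rational volume form on $\cC$. By Proposition \ref{three} its divisor is $-E-\sum c_pD_p$.

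To compute the $c_p$ fix $i$ and a value $a$ of the $i$-th coordinate with $0<a<d_i$. Set $\partial=\partial^i_a$. Let $p^0,\dots,p^r$ be the points of $\Pi$ with $i$-th coordinate $a$, in their linear order. Write $u_k=u^i_{p^k}$ and $p(a)=p^s$. Since $\omega$ is invariant, the divergence of $\partial$ with respect to $\Omega$ is $-\sum_kc_{p^k}u_k$. It is also the sum of three contributions.

\begin{itemize}
\item[-] The component of $\partial$ along $\A_j$, for $j\neq i$, is invariant under a unipotent group acting simply transitively on $\A_j$. It contributes zero.
\item[-] The component along $\A_i$ is the vector field induced on $\Fl_i$. It contributes $-\kappa u_s$, where $\kappa$ is the coefficient of the $a$-th Pl\"ucker class in $-K_{\Fl_i}$. That is, $\kappa$ is the difference of the dimensions of the members of the flag following and preceding the one of dimension $a$.
\item[-] The component along $(\C^*)^\Pi$ contributes $\sum_kA_{p^k}\,\partial u_k/\partial A_{p^k}$. Now $u_s$ is a function on $\A$. By (\ref{plu}), $u_k-u_{k-1}$ is a monomial of degree $-1$ in $A_{p^k}$ and $A_{p^{k-1}}$, and of degree zero in the other $A_{p^{k'}}$. So the $k$-th term is $u_{k-1}-u_k$ if $k>s$, it is $u_{k+1}-u_k$ if $k<s$, and it vanishes if $k=s$. The sum is $2u_s-u_0-u_r$.
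\end{itemize}
Therefore
$$\sum_kc_{p^k}u_k=(\kappa-2)u_s+u_0+u_r,$$
and the $u_k$ are linearly independent since they have different poles. If $a$ is not an extreme value of the $i$-th coordinate on $\Pi$, then $\kappa=2$, $r>0$, and only $p^0,p^r$ are on the boundary of the polygon. If $a$ is the maximum then $r=0$, $p^0=he_i$ and $\kappa=d_i-h+1$. If $a$ is the minimum then $r=0$, $p^0_j=d_j$ for $j\neq i$, and $\kappa=a+1$.
\end{proof}

We call a normal projective variety $X$ \textit{log Fano} if there is an effective $\Q$-divisor $\Delta$ such that $(X,\Delta)$ is klt and $-(K_X+\Delta)$ is ample. By Kodaira's lemma ample may be replaced by nef and big. By \cite[Corollary 1.3.2]{BCHM10}, applied to a small $\Q$-factorialization, the Cox ring of such a variety is finitely generated.

\begin{thm}\label{logfano}
The variety $\cC$ is log Fano, and so is the toroidal modification of $\cC$ given by any projective subdivision of $\sigma$. In particular, $\cC$ has a smooth log Fano $G$-equivariant resolution.
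\end{thm}
\begin{proof}
For each interior point $p\in\Pi$, write a positive multiple of $p$ as a non-negative integral combination of the vertices of the polygon. This gives an element $m^{(p)}\in\sigma^\vee\cap M$ which is negative at $p$ and zero at the other interior points. Let $m$ be the sum of a lattice point in the interior of $\sigma^\vee$ and of a large multiple of $\sum_pm^{(p)}$. Then $m_p<0$ for all interior $p$, and the Cartier divisor $E'=\sum_v\langle m,v\rangle E_v$ has positive coefficients.

Set $\Delta=E-\epsilon E'$ with $\epsilon>0$ small and rational. By Proposition \ref{three} the pair $(\cC,\Delta)$ is locally a toric pair with coefficients in $[0,1)$, so it is klt. By (\ref{rel}) and Proposition \ref{can}
$$-(K_\cC+\Delta)\sim_\Q\sum_{p\in\Pi'}(c_p-\epsilon m_p)D_p.$$
All the coefficients are positive, so this divisor is ample by Proposition \ref{pic}.

A projective subdivision of $\sigma$ gives a projective equivariant toroidal modification $\pi:\widetilde{\cC}\to\cC$, which is smooth for a suitable subdivision \cite{KKMS73}. If $\widetilde{E}$ is its boundary then $K_{\widetilde\cC}+\widetilde{E}-\epsilon\pi^*E'=\pi^*(K_\cC+\Delta)$. For small $\epsilon$ the divisor $\widetilde{E}-\epsilon\pi^*E'$ is effective, and hence $\widetilde{\cC}$ is log Fano.
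\end{proof}

\begin{Proposition}\label{nef}
The cone $\Nef(\cC)$ is generated by the $D_p$.
\end{Proposition}
\begin{proof}
Let $D=\sum_{p\in\Pi'}n_pD_p$ be nef, with $n_p\in\Z$. By Theorem \ref{logfano} and the base point free theorem we may assume that $D$ is base point free. Then the $G$-module $H^0(\cC,D)$ restricts non-trivially to the closed orbit. So it contains a $B$-eigenvector not vanishing on $\A\times\{0\}$. On $\cC_0$ this section is a $B$-eigenfunction $f\in\C[S_\sigma]$ with $f(0)\neq 0$. As the maximal torus contracts $S_\sigma$ to $0$, the function $f$ is constant. Hence $D$ is effective, that is $n_p\geq 0$ for all $p$.
\end{proof}

\begin{Proposition}\label{eff}
For all $h,n\geq 2$ the cone of effective divisors in $\Cl(\cL(h,n))_\R$ is simplicial, and it is generated by the $G$-stable prime divisors.
\end{Proposition}
\begin{proof}
The open orbit $O\cong PGL(h)^{n-1}$ has finite class group and only constant units. So the $G$-stable prime divisors form a basis of $\Cl(\cL(h,n))_\R$, and it is enough to show that a non-zero $f\in\C[O]$ can not vanish along one of them. If it did, so would the whole $G$-module $W$ generated by $f$. Then $0$ would be in the closure of the orbit of the non-zero vector in $W^*$ given by evaluation at the base point. This vector is fixed by the diagonal $SL(h)\subset G$, which has finite index in its normalizer. Its orbit is therefore closed by Luna's criterion \cite{Lu75}, a contradiction.
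\end{proof}

\section{Cox rings of $\cL(h,n)$}\label{sec4}

Let $Y$ be a normal, not necessarily complete, variety with finitely generated class group. For a finite set $\mathcal{D}$ of prime divisors set
$$R(Y,\mathcal{D})=\bigoplus_{a\in\Z^{\mathcal{D}}}H^0\Big(Y,\sum_{D\in\mathcal{D}}a_DD\Big).$$
We say that $Y$ has \textit{finitely generated Cox ring} if all these algebras are finitely generated. It is enough to check this for one set $\mathcal{D}$ generating $\Cl(Y)$, see \cite[Chapter 1]{ADHL15}. The property depends only on the set of the valuations given by the prime divisors of $Y$. It passes to open subsets by localization, and it implies that the monoid of effective classes is finitely generated.

\subsection{Reduction to configurations of flags}
From now on $d_i=h$ for all $i$, $n\geq 4$, and $X=\cL(h,n)$. A point of the open orbit gives $n$ complete flags
$$F^i_a=\langle x^i_1,\dots,x^i_a\rangle\subseteq\C^h,$$
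defined up to $PGL(h)$. If $\Fl$ is the variety of complete flags in $\C^h$, then
$$\KK:=\C(X)^B=\C(\Fl^n)^{PGL(h)}.$$
The valuation of a prime divisor of $X$ restricts on $\KK$ either to zero or to a multiple of a divisorial valuation. In the second case the divisor is $B$-stable.

\begin{Definition}
A divisorial valuation of $\KK$ is \textit{visible} if it arises in this way from a prime divisor of $X$.
\end{Definition}

The following lemma adapts the description of the Cox ring of a variety with torus action in \cite{HS10}. See \cite{Ve20} for reductive groups acting with complexity one.

\begin{Lemma}\label{red}
Let $Y$ be a normal variety with function field $\KK$.
\begin{itemize}
\item[(i)] If $X$ has finitely generated Cox ring and all the prime divisors of $Y$ are visible, then $Y$ has finitely generated Cox ring.
\item[(ii)] If $Y$ has finitely generated Cox ring and all the visible valuations are prime divisors of $Y$, then $X$ has finitely generated Cox ring.
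\end{itemize}
\end{Lemma}
\begin{proof}
By generic flatness, the visible valuations and the prime divisors of any model of $\KK$ agree up to finitely many exceptions. So there is a model whose prime divisors are exactly the visible valuations. Since finite generation passes to open subsets, it is enough to prove that this model $Y$ has finitely generated Cox ring if and only if $X$ does.

Let $\Xi$ be the lattice of the weights of the $B$-eigenfunctions in $\C(X)$, and choose eigenfunctions $f_\chi$, for $\chi\in\Xi$, with $f_{\chi+\chi'}=f_\chi f_{\chi'}$. Take a finite set $\mathcal{D}$ of $B$-stable prime divisors of $X$ which generates $\Cl(X)$ and contains the zeros and poles of the $f_\chi$. Let $\mathcal{E}$ be the set of the prime divisors of $Y$ arising from $\mathcal{D}$. Enlarging $\mathcal{D}$, we may assume that $\mathcal{E}$ generates $\Cl(Y)$ and that $\mathcal{D}$ contains all the prime divisors over $\mathcal{E}$. Write $v_D|_\KK=e_Dv_{\Gamma(D)}$, with $e_D=0$ if the restriction is zero.

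The group $G$ acts on $R=R(X,\mathcal{D})$. Its $B$-eigenvectors are of the form $f_\chi g$ with $g\in\KK$. The substitution $c_D=a_D+v_D(f_\chi)$ gives $R^U\cong\C[\Xi]\otimes R'$, where
$$R'=\bigoplus_{c\in\Z^{\mathcal{D}}}\{g\in\KK\mid v_D(g)\geq-c_D\text{ for }D\in\mathcal{D},\ v_\Gamma(g)\geq 0\text{ for }\Gamma\notin\mathcal{E}\}.$$
Now $R(Y,\mathcal{E})$ is the Veronese subalgebra of $R'$ given by the degrees $c_D=e_Db_{\Gamma(D)}$, with $b\in\Z^{\mathcal{E}}$. Taking $b_\Gamma=-v_\Gamma(g)$ we see that $R'$ is generated over $R(Y,\mathcal{E})$ by the canonical sections of the $D\in\mathcal{D}$. So $R^U$ is finitely generated if and only if $R(Y,\mathcal{E})$ is. Finally, $R^U$ is finitely generated if and only if $R$ is \cite[Theorem 16.2]{Gr97}.
\end{proof}

\subsection{Visible blow-ups}
Fix an index $k$ and take $x^k_1,\dots,x^k_h$ as the basis of $\C^h$. For $i\neq k$ the space $W_{ae_i+(h-a)e_k}$ is spanned by the $a\times a$ minors of the matrix $g_i$ with rows $x^i_1,\dots,x^i_h$. By Lemma \ref{chow} we get a birational morphism from $X$ to the product of $n-1$ spaces of complete collineations. This product has charts $\mathcal{U}$ on which
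$$g_i=z_i\cdot\operatorname{diag}(1,s^i_1,s^i_1s^i_2,\dots,s^i_1\cdots s^i_{h-1})\cdot y_i,$$
where $z_i$ is lower unitriangular, the $s^i_a$ are affine coordinates, and $y_i$ varies in a right translate of the upper unitriangular group \cite{Va84}. The rows $y^i_a$ of $y_i$ define the flag $F^i$, and the map $\mathcal{U}\to\Fl^{n-1}$ is smooth.

Let $I_p$ be the ideal generated on $\mathcal{U}$ by $W_p$, divided by the monomial in the $s^i_a$ which occurs in $A_p$. It becomes invertible on $X$. To compute it we may set $z_i=1$. So it is generated by
\begin{itemize}
\item[(a)] the determinants formed by $y^i_1,\dots,y^i_{p_i}$ for all $i\neq k$, and by any $p_k$ basis vectors;
\item[(b)] for $i\neq k$ with $0<p_i<h$, the products of $s^i_{p_i}$ and of the determinants obtained from those in (a) by replacing $y^i_{p_i}$ with $y^i_{p_i+1}$;
\item[(c)] further elements of the ideal generated by these $s^i_{p_i}$.
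\end{itemize}

Let $N\subset\Fl^n$ be an irreducible $PGL(h)$-stable subvariety, and choose $\mathcal{U}$ so that it meets the inverse image of $N$. Let $O\subset\mathcal{U}$ be the locus where $(F^i)_i\in N$ and some prescribed $s^i_a$ vanish.

\begin{Lemma}\label{crit}
Assume that at the generic point of $O$ there is a regular system of parameters which is a union of subsets, all containing one same parameter $s$, and each generating an ideal $I_p$. Then $\ord_O$ is the valuation of a prime divisor of $X$. Its restriction to $\KK$ is that of $\ord_N$.
\end{Lemma}
\begin{proof}
At the center of $\ord_O$ on $X$ each of these ideals is principal, hence generated by $s$. So $z/s$ is regular there for every parameter $z$. The residues of these functions generate the residue field of $\ord_O$ over $\C(O)$, and thus the center is a divisor. The second claim follows from the smoothness of $\mathcal{U}\to\Fl^{n-1}$ and the homogeneity of $N$ over the $k$-th factor.
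\end{proof}

Assume now that $h\geq 3$. Let $K\subset\KK$ be the field of the invariants that do not depend on $F^1_1$ and $F^1_2$. We may normalize $F^2,F^3,F^4_1$ by a unique element of $PGL(h)$. Then $\P(F^1_3)$ is a projective plane over $K$, and $\KK$ is the function field of its flag variety $\{F^1_1\subset F^1_2\subset F^1_3\}$. For a vector $q=(q_2,\dots,q_n)$ of non-negative integers set $F_q=\sum_{i\geq 2}F^i_{q_i}$. The intersection $\P(F^1_3\cap F_q)$ is a line $\ell_q$ if $\sum q_i=h-1$, and a point $P_q$ if $\sum q_i=h-2$.

We call a $K$-point $P$ of the plane \textit{visible} if the order of vanishing along $\{F^1_1=P\}$ is a visible valuation.

\begin{Lemma}\label{nodes}
If $\ell_q\neq\ell_{q'}$ and $q_k=q'_k=0$ for some $k\geq 2$, then $P=\ell_q\cap\ell_{q'}$ is visible.
\end{Lemma}
\begin{proof}
We apply Lemma \ref{crit} to this $k$ and to the closure $N\subset\Fl^n$ of $\{F^1_1=P\}$, which has codimension two. At the generic point of $N$ the flags $F^2,\dots,F^n$ and $F^1_3$ are general, and $F^1_2$ is a general line through $P$.

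First assume that $P=P_r$, with $r$ of the form $q-e_i$ or $q'-e_i$. Take $p=r+e_1+e_k$. The determinants in (a) generate the ideal of $N=\{F^1_1\subset F_r\}$. Consider the unique linear relation among the $h-1$ vectors $y^i_a$ with $i\neq k$ and $a\leq p_i$. It involves $y^i_{p_i}$ whenever $p_i>0$, since $F^1_3$ meets no $F_{r-e_i}$. Moreover $y^i_{p_i+1}\notin F_r$. So for each such $i$ one of the determinants in (b) is a unit. Therefore $I_p$ is generated by the ideal of $N$ and by these $s^i_{p_i}$, and Lemma \ref{crit} applies to the single ideal $I_p$.

Otherwise, take $p=q+e_1$ and $p'=q'+e_1$. There is one determinant $\delta$ of type (a) for $p$ and one $\delta'$ for $p'$, and they generate the ideal of $N$. The unique relation among the $h$ vectors in $\delta$ involves $y^i_{p_i}$ whenever $p_i>0$, because $P\neq P_{q-e_i}$ for $i\geq 2$. Moreover $y^i_{p_i+1}\notin F_q$. The same holds for $p'$. Hence
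$$I_p=(\delta,\ s^i_{p_i}\mid p_i>0),\qquad I_{p'}=(\delta',\ s^i_{p'_i}\mid p'_i>0).$$
Both ideals contain $s^1_1$, and Lemma \ref{crit} applies again.
\end{proof}

\subsection{Failure of finite generation}
We will use the following variant of Nagata's example of nine points \cite{Na60}.

\begin{Lemma}\label{nine}
Consider, over a field $K_0$ of characteristic zero, a triangle in $\P^2$ and eight distinct points on it, exactly three on each side. Let $\Sigma$ be the blow-up of $\P^2$ at these points and at a ninth point $P$ which is generic over $K_0$. Then the cone of effective divisors of $\Sigma$ is not finitely generated.
\end{Lemma}
\begin{proof}
This cone does not change under field extensions, so we may argue over an algebraically closed field. Let $\Sigma'$ be the blow-up at the eight points. One of them is a vertex of the triangle, and its exceptional curve together with the strict transforms of the sides is an anti-canonical divisor. Since $-K_{\Sigma'}$ has degrees $1,0,0,0$ on its components, $\Sigma'$ is a weak del Pezzo surface of degree one. So $|-K_{\Sigma'}|$ is a pencil whose general member is a smooth curve of genus one \cite{De80}. The member through $P$ gives a smooth curve $C\in|-K_\Sigma|$ with $C^2=0$.

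By the Hodge index theorem an irreducible curve $\Gamma$ with $C\cdot\Gamma=0$ is either numerically proportional to $C$ or a $(-2)$-curve. In the second case $\mathcal{O}(\Gamma)|_C$ is trivial. As $P$ is transcendental over a field of definition of $C$ and of the eight points, this forces $\Gamma$ to have multiplicity zero at $P$. So the $(-2)$-curves of $\Sigma$ are the finitely many $(-2)$-curves of $\Sigma'$, among which are the three sides. Their intersection matrix is negative definite. Hence they have a linear combination $v$ with $v\cdot\Gamma=1$ for all of them, and $v^2<0$.

If the effective cone were generated by finitely many curves, then $C+\epsilon v$ would be nef for small $\epsilon>0$. This is impossible since $(C+\epsilon v)^2=\epsilon^2v^2<0$.
\end{proof}

\begin{Proposition}\label{neg}
If either $h\geq 4$ and $n\geq 4$, or $h=3$ and $n\geq 5$, then the Cox ring of $\cL(h,n)$ is not finitely generated.
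\end{Proposition}
\begin{proof}
It is enough to find nine visible points as in Lemma \ref{nine}. Indeed, let $\Sigma$ be their blow-up and let $\mathcal{Z}\to\Sigma$ be the pull-back of the flag variety of the plane. This is a $\P^1$-bundle with function field $\KK$. Its nine exceptional divisors are visible by assumption. Its other prime divisors are visible since they come from $B$-stable divisors of the open orbit of $X$. We can therefore spread $\mathcal{Z}$ out to a complex variety all of whose prime divisors are visible. If the Cox ring of $X$ were finitely generated, by Lemma \ref{red} the effective cone of $\mathcal{Z}$ would be finitely generated. The same would hold for its face of the classes of degree zero on the fibers, which is the effective cone of $\Sigma$.

\textit{The case $h\geq 4$.} For $j=1,2,3$ consider the lines
$$L=\ell_{(h-1)e_2},\qquad a_j=\ell_{(h-1-j)e_2+je_3},\qquad b_j=\ell_{(h-1-j)e_2+je_4}.$$
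Fix $F^1_3$ and $F^2$. To give a general flag $F^3$ is the same as to give, independently for $j=1,\dots,h-1$, a general hyperplane $F^2_{h-1-j}+F^3_j$ containing $F^2_{h-1-j}$. The same holds for $F^4$. So $a_1,b_1$ are general lines through the point $P_{(h-2)e_2}\in L$, while $a_2,a_3,b_2,b_3$ are general lines, and the six choices are independent. The eight points
$$a_1\cap L,\quad a_1\cap a_2,\quad a_1\cap a_3,\quad b_2\cap L,\quad b_2\cap b_1,\quad b_3\cap L,\quad b_3\cap b_1,\quad b_2\cap b_3$$
lie three on each side of the triangle $a_1\cup b_2\cup b_3$. When they are fixed, $a_2$ and $a_3$ still move in two pencils, so $a_2\cap a_3$ is generic. The nine points are visible by Lemma \ref{nodes}, with $k=4$ for those involving the $a_j$ and $k=3$ for the others.

\textit{The case $h=3$.} Now $F^i$ consists of a point $P_i$ and a line $l_i\ni P_i$. We have $l_i=\ell_{2e_i}$ and $\overline{P_iP_j}=\ell_{e_i+e_j}$, and $P_i$ is the intersection of these two lines. The eight points
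$$P_2,\quad l_2\cap\overline{P_3P_4},\quad P_3,\quad l_3\cap\overline{P_2P_4},\quad l_2\cap l_3,\quad P_4,\quad l_4\cap\overline{P_2P_3},\quad l_4\cap l_5$$
lie three on each side of $l_2\cup l_3\cup l_4$, and $P_5$ is generic with respect to them. By Lemma \ref{nodes} the first seven points are visible with $k=5$, while $l_4\cap l_5$ and $P_5=l_5\cap\overline{P_4P_5}$ are visible with $k=2$.
\end{proof}

\subsection{The remaining cases}
We are left with $h=2$ and with $(h,n)=(3,4)$. Here we need an upper bound for the set of visible valuations. Let $Z$ be the quotient by $PGL(h)$ of the open subset of $\Fl^n$ where no $A_p$ vanishes.

If $h=2$ then $Z=M_{0,n}$, and we set $\overline{Z}=\overline{M}_{0,n}$. If $(h,n)=(3,4)$ we fix the four points $P_1,\dots,P_4$, and we let $\overline{Z}=(\P^1)^4$ parametrize the lines $l_i\ni P_i$. Then $Z$ is the complement of the twelve divisors
$$\Delta_{ij}=\{P_j\in l_i\},\qquad i\neq j.$$
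In both cases $\overline{Z}\setminus Z$ has simple normal crossings. For a simple root $\alpha$ of $G$, the ratios of the rhombi of weight $-\alpha$ are units on $Z$, and define a rational map $\phi_\alpha$ from $\overline{Z}$ to a projective space. Let $Z'\to\overline{Z}$ be the normalized graph of all the $\phi_\alpha$. It is a toroidal modification.

\begin{Lemma}\label{upper}
The valuation of a $G$-stable prime divisor of $X$ restricts on $\KK$ either to zero or to a multiple of the valuation of a prime divisor of $Z'$.
\end{Lemma}
\begin{proof}
The subset of the open orbit where no $A_p$ vanishes is $\A\times S^\circ$, and $S^\circ\to Z$ is a principal bundle under the maximal torus of $PGL(h)^n$. Locally on $Z'$ we can choose, for each $\alpha$, a rhombus $t_\alpha$ dividing all the others of weight $-\alpha$. The $t_\alpha$ trivialize $S^\circ$. Allowing them to vanish we get a toroidal embedding $S^\circ\subset S'$, where $S'\to Z'$ is a direct sum of line bundles. Since $t_q^{i,jj}=t_q^{i,jl}t_q^{j,il}$, by Proposition \ref{chart} the rhombi generate $\C[S]$. So we have a proper morphism $S'\to S$.

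We claim that $S'\dashrightarrow\mathcal{T}_\Pi$ is a morphism. We need to check that each cone $\tau$ of $S'$ is mapped into a cone of the secondary fan. A rational point of $\tau$ gives a monomial valuation $v$ on $\A\times S'$. Extend it to the cone over the Grassmannian and set $w(p)=v(A_p)$. The center of $v$ on $\A\times S$ is $B$-stable, so it contains $\A\times\{0\}$. For a non-zero $f\in W_p$ the regular function $f/A_p$ does not vanish identically on the closed orbit. Hence $v(f)=w(p)$ for every Pl\"ucker coordinate $f\in W_p$.

In this way $\tau$ maps linearly to the Dressian, that is to the set of the functions on the vertices of the hypersimplex satisfying the tropical three-term Pl\"ucker relations. A convex subset of the standard tropical line is contained in one of its three rays. So the image of $\tau$ lies in one cone of the fan defined by these relations. By the main theorem of \cite{OPS19} this fan structure on the Dressian agrees with the one induced by the secondary fan of the hypersimplex. Thus the lower convex envelope on the hypersimplex depends linearly on the point of $\tau$. By symmetry and convexity, the envelope of $w$ on $\conv(\Pi)$ is its restriction to the points whose coordinates are constant on each summand. The claim follows.

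By Lemma \ref{chow} we get a proper birational morphism from $\A\times S'$ onto the inverse image of $\cM_0$ in $X$. Every $G$-stable divisor meets this open subset, and so it appears on $\A\times S'$. We conclude since $\A\times S'\to Z'$ is smooth.
\end{proof}

A prime divisor of $X$ which is $B$-stable but not $G$-stable meets the open orbit. Hence it gives either a prime divisor of $Z$ or the valuation induced by a divisor $\{A_p=0\}\subset\Fl^n$.

\begin{Proposition}\label{h2}
For $n\geq 4$ the Cox ring of $\cL(2,n)$ is finitely generated if and only if that of $\overline{M}_{0,n}$ is.
\end{Proposition}
\begin{proof}
By Lemma \ref{red} it is enough to show that the visible valuations are exactly the prime divisors of $\overline{M}_{0,n}$.

The functions $u^i_{e_i+e_j}$ are the positions of the points $F^j_1$ on the affine line $\P^1\setminus F^i_1$. By (\ref{plu}), the map $\phi_\alpha$ for the $i$-th factor is given by their differences. This is the $i$-th Kapranov morphism $\overline{M}_{0,n}\to\P^{n-3}$ \cite{Ka93}. So $Z'=\overline{M}_{0,n}$. The divisor $\{A_{e_i+e_j}=0\}$ gives the boundary divisor $\delta_{\{i,j\}}$. By Lemma \ref{upper} all the visible valuations are prime divisors of $\overline{M}_{0,n}$.

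Conversely, the prime divisors of $M_{0,n}$ are visible. A boundary divisor $\delta_I$ is induced by $\ord_N$, where $N$ is the diagonal on which the points indexed by $I$ coincide. Choose $k\notin I$ and $i\in I$. Along $N$ we have
$$I_{e_i+e_j}=(\det(y^i_1,y^j_1),\ s^i_1,\ s^j_1)\qquad\text{for }j\in I\setminus\{i\}.$$
By Lemma \ref{crit} the divisor $\delta_I$ is visible.
\end{proof}

\begin{Proposition}\label{h3}
The Cox ring of $\cL(3,4)$ is finitely generated.
\end{Proposition}
\begin{proof}
Set $\Gamma_j=\bigcap_{i\neq j}\Delta_{ij}$. We first show that a visible valuation which is exceptional over $\overline{Z}$ is the order of vanishing either along an intersection of two of the $\Delta_{ij}$ or along one of the four curves $\Gamma_j$.

The divisor $\{A_{2e_i+e_j}=0\}$ gives $\Delta_{ij}$. For $\{A_{e_1+e_2+e_3}=0\}$ take $P_1=[1:0:0]$, $P_2=[0:1:0]$, $P_3=[1:1:\epsilon]$, $P_4=[0:0:1]$ and general lines through them. After rescaling the last coordinate so that $P_3=[1:1:1]$, local equations of $\Delta_{14},\Delta_{24},\Delta_{34}$ take the values $\epsilon\gamma_1,\epsilon\gamma_2,\epsilon\gamma_3$ with $\gamma_i$ general, while $l_4$ stays general. So this divisor gives $\ord_{\Gamma_4}$, and similarly for the other triples.

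Next, we compute $Z'$. By (\ref{plu}), the map $\phi_\alpha$ for the second simple root of the $j$-th factor is the $j$-th projection of $\overline{Z}$. For the first simple root, the functions $u^j_p$ with $p_j=1$ are the positions on the affine line $l_j\setminus P_j$ of the six points
$$\zeta_i=l_j\cap l_i,\qquad \zeta_{im}=l_j\cap\overline{P_iP_m},\qquad i,m\neq j.$$
Write $\{i,j,m,m'\}=\{1,2,3,4\}$. The rhombi are the differences within the three triples $\{\zeta_i,\zeta_{im},\zeta_{im'}\}$. Projecting from $P_i$ we see that $(\zeta_i-\zeta_{im})/(\zeta_{im'}-\zeta_{im})$ is a coordinate on the $i$-th factor of $\overline{Z}$, with pole $\Delta_{ij}$. The three differences $\zeta_{im'}-\zeta_{im}$ are, up to a common factor, linear forms on the $j$-th factor vanishing on the $\Delta_{ji}$. So $Z'$ is given by the coarsest subdivision of the cone complex of $\overline{Z}$ on which the four functions
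$$\mu_j(w)=\max_{i\neq j}\,(w_{ij}-w_{ji})$$
are linear. Here $w_{ij}\geq 0$ is the weight of $\Delta_{ij}$, and for each $i$ at most one $w_{ij}$ is non-zero.

Let $w$ span a ray of this subdivision. If $w_{ij},w_{ji}>0$, changing both by the same small amount affects none of the differences above. Hence $w_{ij}=w_{ji}$ and the other weights vanish. If there is no such pair then $\mu_j=\max_{i\neq j}w_{ij}$ on the smallest cone of $\overline{Z}$ containing $w$. These four functions involve disjoint sets of variables. So the non-zero weights of $w$ are equal and have the same second index. By Lemma \ref{upper} this proves our assertion.

Now, let $\Delta=\sum\Delta_{ij}$, and let $\Delta'$ be the sum of the four divisors on which three of the $l_i$ are concurrent. Both have degree $(3,3,3,3)$. Along $\Gamma_j$ all the lines pass through $P_j$, so $\Delta'$ has multiplicity at least four there. For small rational $\epsilon>0$ the divisor
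$$\Theta=\tfrac{2}{3}\big((1-\epsilon)\Delta+\epsilon\Delta'\big)\sim_\Q-K_{\overline{Z}}$$
gives a klt pair. The log discrepancy is at most $2-\frac{4}{3}(1-\epsilon)<1$ along an intersection of two of the $\Delta_{ij}$, and at most $1-\frac{2}{3}\epsilon<1$ along $\Gamma_j$. These log discrepancies stay smaller than one for $(1-\delta)\Theta$, with $\delta>0$ small.

By \cite[Corollary 1.4.3]{BCHM10} there is a projective birational morphism $Y\to\overline{Z}$ extracting exactly these valuations. The crepant pull-back of $(\overline{Z},(1-\delta)\Theta)$ is a klt pair with effective boundary and with nef and big anti-log canonical divisor. So $Y$ is log Fano, and we conclude by Lemma \ref{red}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The variety $\cL(h,2)$ is spherical, and $\cL(h,3)$ is log Fano by Theorem \ref{logfano}. For $h\geq 3$ and $n\geq 4$ apply Propositions \ref{neg} and \ref{h3}. For $h=2$ apply Proposition \ref{h2}. Indeed, $\overline{M}_{0,n}$ is a Mori dream space for $n\leq 6$ \cite{Ca09}. It is not one for $n=7$ \cite{Bra26}, and hence for no $n\geq 7$, since finite generation descends along the forgetful morphisms.
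\end{proof}

\section{Kontsevich spaces of cubics and complete collineations}\label{sec5}

By \cite{CCM21} the Kontsevich space $\overline{M}_{0,0}(\P(V_i)\times\P(V_j),(1,1))$ is the space of complete collineations of rank two, and its nef cone is generated by the classes giving the morphisms to $\P(V_i\otimes V_j)$, $\Gr(2,V_i)$ and $\Gr(2,V_j)$. The following is the corresponding statement for three factors.

\begin{Proposition}\label{kont}
Let $d_1,d_2,d_3\geq 2$. Then
$$\overline{M}_{0,0}(\P(V_1)\times\P(V_2)\times\P(V_3),(1,1,1))\cong\cC(2,\bd),$$
and this is a smooth Fano variety.
\end{Proposition}
\begin{proof}
The Kontsevich space is normal, projective and irreducible \cite{FP97}, \cite{KP01}. Projecting to the three pairs of factors we get a morphism from it to $\prod_p\P(W_p^*)$. A general curve of degree $(1,1,1)$ is the image of $\P(\Lambda)$ for some $\Lambda\in\Gr(2,V)$, unique up to $T$. So this morphism is birational onto $\cM$.

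For each $i$, exactly one component $C_i$ of the domain of a stable map is sent isomorphically onto a line $\ell_i\subseteq\P(V_i)$. The projections to the pairs of factors determine the maps $\ell_i\cong C_i\to\ell_j$, and hence the image curve. This in turn determines the stable map, since a contracted component has exactly three nodes. Together with the description of the nef cones recalled above, this shows that our morphism is finite. The isomorphism follows from Proposition \ref{three}.

For $h=2$ there are three rhombi and their exponents form a basis of $M$. So $S_\sigma$ is an affine space of dimension three and $\cC(2,\bd)$ is smooth. Summing the three relations (\ref{rel}) we get $E\sim\sum_{i<j}D_{e_i+e_j}-\sum_iD_{2e_i}$. Proposition \ref{can} then yields
$$-K_{\cC(2,\bd)}\sim 2\sum_{i<j}D_{e_i+e_j}+\sum_i(d_i-2)D_{2e_i}.$$
Since $2e_i\in\Pi'$ only if $d_i>2$, this divisor is ample by Proposition \ref{pic}.
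\end{proof}

\end{document}
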